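\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{C^{\infty}_{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Essential self-adjointness of fractional magnetic operators]{Essential self-adjointness of relativistic and fractional magnetic Schr\"odinger operators with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Weyl quantized relativistic Hamiltonian is essentially self-adjoint on test functions for every vector potential in $L^{2}_{loc}$ and every nonnegative scalar potential in $L^{2}_{loc}$. This is the relativistic counterpart of the Leinfelder--Simader theorem, and it is the optimal endpoint of the results of Ichinose and Tsuchida. The scalar potential may also tend to $-\infty$ exponentially fast, and at any rate if the vector potential grows at most exponentially. For the two gauge covariant relativistic Hamiltonians no condition at infinity is needed. We obtain corresponding results for the fractional magnetic Laplacian of every order. The proofs combine a fractional Kato's inequality with a Gagliardo--Nirenberg inequality which is uniform over all jump kernels.
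\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the essential self-adjointness on $\Cc=\Cc(\R^{N},\C)$ of the magnetic relativistic Schr\"odinger operator
\begin{equation}\label{P}
H_{A,m}+V(x)+W(x)\quad\mbox{ in } L^{2}(\R^{N},\C),
\end{equation}
where $N\geq 2$, $m\geq 0$, $A:\R^{N}\to\R^{N}$, and $H_{A,m}$ is a quantization of the kinetic energy $\sqrt{|\xi-A(x)|^{2}+m^{2}}$. We also treat operators of order $2s$ for any $s\in(0,1)$; for \eqref{P} it is understood that $s=\frac12$. The real functions $V$ and $W$ are subject to the following conditions:
\begin{itemize}
\item[$(V_1)$] $V\in L^{2}_{loc}(\R^{N})$ and $V^{-}=\max\{-V,0\}\in L^{\infty}_{loc}(\R^{N})$;
\item[$(V_2)$] there are $b<1$ and $C>0$ such that $\|Wu\|_{2}\leq b\|(-\Delta)^{s}u\|_{2}+C\|u\|_{2}$ for all $u\in H^{2s}(\R^{N})$.
\end{itemize}
The term $W$ accounts for negative singularities. By Hardy's inequality, one can take $W=-Z/|x|$ in \eqref{P} if $0\leq Z<\frac{N-2}{2}$.

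Three quantizations are in use; see the survey \cite{I13}. The first two are given, for $\varphi\in\Cc$, by
\begin{equation}\label{Hj}
H^{(j)}_{A,m}\varphi(x)=m\varphi(x)+\lim_{\e\to0}\int_{|x-y|>\e}\big(\varphi(x)-\Theta^{(j)}_{A}(x,y)\varphi(y)\big)\,n_{m}(x-y)\,dy,\quad j=1,2.
\end{equation}
Here the limit is taken weakly in $L^{2}$,
$$
\Theta^{(1)}_{A}(x,y)=e^{\imath(x-y)\cdot A(\frac{x+y}{2})},\qquad
\Theta^{(2)}_{A}(x,y)=e^{\imath(x-y)\cdot\int_{0}^{1}A(x+\tau(y-x))\,d\tau},
$$
and $n_{m}$ is the L\'evy density of $\sqrt{m^{2}-\Delta}-m$, that is,
\begin{equation}\label{nm}
n_{m}(h)=\frac{1}{2\sqrt{\pi}}\int_{0}^{\infty}(4\pi t)^{-\frac N2}e^{-\frac{|h|^{2}}{4t}-m^{2}t}\,t^{-\frac32}\,dt.
\end{equation}
The operator $H^{(1)}_{A,m}$ is the Weyl quantized Hamiltonian of Ichinose and Tamura \cite{ITa}, and $H^{(2)}_{A,m}$ is its gauge covariant modification due to Iftimie, M\u{a}ntoiu and Purice \cite{IMP}. The third one is the operator square root
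$$
H^{(3)}_{A,m}=\sqrt{(-\imath\nabla-A)^{2}+m^{2}}.
$$
Taking $j=1$ and $m=0$ in \eqref{Hj}, and replacing $n_{0}$ by the kernel $\nu(h)=C(N,s)|h|^{-N-2s}$ of $(-\Delta)^{s}$, one obtains the fractional magnetic Laplacian $(-\Delta)^{s}_{A}$ of d'Avenia and Squassina \cite{DS}.

Essential self-adjointness means that the formal Hamiltonian determines a unique quantum dynamics. For the nonrelativistic operator $(-\imath\nabla-A)^{2}+V$ with $0\leq V\in L^{2}_{loc}$, Kato \cite{Kato} proved it for $A\in C^{1}$ by means of his distributional inequality. The definitive result is due to Leinfelder and Simader \cite{LS}. They only require $A\in L^{4}_{loc}$ and $\dive A\in L^{2}_{loc}$, which is what is needed for the operator to map $\Cc$ into $L^{2}$.

In the relativistic case the symbol grows linearly in $A$, and the natural hypothesis becomes $A\in L^{2}_{loc}$. For the Weyl quantized Hamiltonian, after the works \cite{I89,NU} on more regular vector potentials, Ichinose and Tsuchida \cite{IT1,IT2} obtained Kato's inequality and essential self-adjointness for $0\leq V\in L^{2}_{loc}$ under the assumption
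$$
A\in L^{2+\delta}_{loc}(\R^{N},\R^{N})\quad\mbox{ for some }\delta>0.
$$
To our knowledge, the case $\delta=0$ has remained open since then. Hiroshima, Ichinose and L\H{o}rinczi \cite{HIL} reached $A\in L^{2}_{loc}$, with $V\geq0$, for the third operator, whose square is a differential operator. For $A=0$, sharp results on homogeneous singular potentials are due to Fall and Felli \cite{FF}.

A second question concerns the behavior of $V$ at infinity. The nonrelativistic operator tolerates $V\geq -C(1+|x|^{2})$ (see \cite{FL}), whereas the Dirac operator needs no growth restriction (see \cite{Ch}). For $H^{(1)}_{A,m}$, under additional assumptions on $A$, W.~Ichinose \cite{WI} allowed polynomial lower bounds, and T.~Ichinose and W.~Ichinose \cite{II} allowed $V\geq -Ce^{a|x|}$.

Our main result settles the endpoint problem and also goes beyond these lower bounds.

\begin{thm}\label{thm1}
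Let $m\geq0$ and $A\in L^{2}_{loc}(\R^{N},\R^{N})$, and assume $(V_1)$-$(V_2)$ with $s=\frac12$. Then the three operators $H^{(j)}_{A,m}$ map $\Cc$ into $L^{2}$, and the following statements hold.
\begin{itemize}
\item[$(i)$] $H^{(1)}_{A,m}+V+W$ is essentially self-adjoint on $\Cc$ if $V\geq0$. More generally, this is true if, for some $a,R_{0}>0$,
\begin{equation}\label{growth}
\mbox{either }\ V(x)\geq -e^{a|x|}\ \mbox{ for a.e. }|x|>R_{0},\quad\mbox{ or }\ |A(x)|\leq e^{a|x|}\ \mbox{ for a.e. }|x|>R_{0}.
\end{equation}
\item[$(ii)$] $H^{(2)}_{A,m}+V+W$ and $H^{(3)}_{A,m}+V+W$ are essentially self-adjoint on $\Cc$, with no condition on $A$ or $V$ at infinity.
\end{itemize}
\end{thm}

The exponent $2$ is optimal: there is a vector potential which belongs to $L^{q}_{loc}$ for every $q<2$ and for which $H^{(1)}_{A,m}$ does not map $\Cc$ into $L^{2}$ (Remark \ref{sharp}).

Our starting point is the proof of the fractional Kato's inequality given by Ambrosio \cite[Theorem 6.1]{Am} in the study of semiclassical states. It consists in testing the equation with $\phi\,u/\sqrt{|u|^{2}+\delta^{2}}$. Although $A$ is H\"older continuous in \cite{Am}, this argument involves no mollification and works for any measurable phase. As in \cite{HSU,Si}, it implies that the semigroup of the form realization $H$ is dominated by the free one.

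The main difficulty is then a question of local regularity. Following the plan of \cite{LS}, we want to show that bounded, compactly supported functions in the domain of $H$ belong to $H^{2s}(\R^{N})$. In \cite{LS} one expands the square and applies the Gagliardo--Nirenberg inequality to the term $A\cdot\nabla u$. No such expansion is available for \eqref{Hj}. Instead we observe that, by Kato's inequality, $t^{-1}(1-e^{-tH})$ is itself a magnetic jump operator, with an integrable kernel. We compare it with its free counterpart through a Gagliardo--Nirenberg inequality whose constant does not depend on the kernel, and then we let $t\to0$. The vector potential enters this comparison only through the fact that test functions lie in the domain of $H$.

The same method gives the Leinfelder--Simader theorem for the other orders.

\begin{thm}\label{thm2}
Let $s\in(0,1)\setminus\{\frac12\}$ and $A\in L^{4s}_{loc}(\R^{N},\R^{N})$, and assume $(V_1)$-$(V_2)$. If $s>\frac12$, assume also that
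$$
\dive A\in H^{2s-2}_{loc}(\R^{N})\quad\mbox{ and }\quad V(x)\geq -C(1+|x|)^{\frac{2s}{2s-1}}.
$$
Then $(-\Delta)^{s}_{A}+V+W$ maps $\Cc$ into $L^{2}$ and is essentially self-adjoint on $\Cc$.
\end{thm}

For $s=1$ these hypotheses formally become those of \cite{LS}, with the quadratic lower bound of \cite{FL}. The condition on $\dive A$ is necessary, and the exponent $4s$ is optimal when $N\geq4s$.

Both theorems rest on a statement in which no vector potential appears. A \emph{phase} is a measurable function $\Theta:\R^{2N}\to\C$ such that $|\Theta|=1$ and $\Theta(y,x)=\overline{\Theta(x,y)}$. We set
$$
T^{\e}_{\Theta}\varphi(x)=\int_{|x-y|>\e}\big(\varphi(x)-\Theta(x,y)\varphi(y)\big)\nu(x-y)\,dy,
$$
and we call $\Theta$ \emph{admissible} if $\sup_{\e>0}\|T^{\e}_{\Theta}\varphi\|_{2}<\infty$ for every $\varphi\in\Cc$. This is necessary for the weak limit $T_{\Theta}\varphi=\lim_{\e\to0}T^{\e}_{\Theta}\varphi$ to exist in $L^{2}$, and we will see that it is sufficient.

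\begin{thm}\label{thm3}
Let $s\in(0,1)$ and let $\Theta$ be an admissible phase.
\begin{itemize}
\item[$(i)$] If $0\leq U\in L^{2}_{loc}(\R^{N})$, then $T_{\Theta}+U$ is essentially self-adjoint on $\Cc$. Every $W$ satisfying $(V_2)$ has relative bound less than $1$ with respect to its closure.
\item[$(ii)$] Let $u\in L^{2}$ and $f\in L^{1}_{loc}$ satisfy $\int u\,\overline{T_{\Theta}\varphi}\,dx=\int f\bar\varphi\,dx$ for all $\varphi\in\Cc$. Then
$$
(-\Delta)^{s}|u|\leq \Re(\sign(\bar u)f)\quad\mbox{ in the sense of distributions},
$$
where $\sign(z)=z/|z|$ for $z\neq0$ and $\sign(0)=0$.
\end{itemize}
\end{thm}

Part $(ii)$ extends Kato's inequality of \cite{IT1} to $A\in L^{2}_{loc}$ (see Remark \ref{mass} for $m>0$). In contrast with \cite{Am}, it does not require $u$ to have finite energy.

Section 2 contains the notation and the uniform Gagliardo--Nirenberg inequality. Theorem \ref{thm3} is proved in Section 3. In Section 4 we check that the magnetic phases are admissible, and in Section 5 we deal with potentials which are unbounded from below. The proofs of Theorems \ref{thm1} and \ref{thm2} are completed in Section 6.

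\section{Preliminaries}

We write $\|\cdot\|_{p}$ for the norm of $L^{p}=L^{p}(\R^{N},\C)$, $\la u,v\ra=\int u\bar v\,dx$, and $d_{h}f(x)=f(x+h)-f(x)$. Fix $\chi\in\Cc(B_{2})$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_{1}$. For $R\geq1$ the function $\chi_{R}=\chi(\cdot/R)$ satisfies
\begin{equation}\label{cut}
|d_{h}\chi_{R}|\leq\min\{1,C|h|/R\},\qquad |d_{h}\chi_{R}-h\cdot\nabla\chi_{R}|\leq C|h|^{2}/R^{2}.
\end{equation}
Let $L=(-\Delta)^{s}$, with domain $H^{2s}(\R^{N})$. The kernel $\nu$ is normalized by $\int(1-\cos(\xi\cdot h))\nu(h)\,dh=|\xi|^{2s}$. The operator $e^{-tL}$ is the convolution with a positive, bounded, even probability density $p_{t}$, and we put $\kappa_{t}=p_{t}/t$. Since $\int(1-\cos(\xi\cdot h))\kappa_{t}(h)\,dh=t^{-1}(1-e^{-t|\xi|^{2s}})\leq1$ for $|\xi|\leq1$, averaging over the unit ball gives
\begin{equation}\label{levy}
\sup_{t>0}\int_{\R^{N}}\min\{1,|h|^{2}\}\kappa_{t}(h)\,dh<\infty.
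\end{equation}

The next lemma follows from the spectral theorem and the weak compactness of balls in a Hilbert space.

\begin{lem}\label{spectral}
Let $H\geq0$ be self-adjoint in $L^{2}$ and let $H_{t}=t^{-1}(1-e^{-tH})$.
\begin{itemize}
\item[$(i)$] $u\in D(H)$ if and only if $\sup_{t>0}\|H_{t}u\|_{2}<\infty$. In this case $\|H_{t}u\|_{2}\leq\|Hu\|_{2}$, $\la H_{t}u,u\ra\leq\la Hu,u\ra$, and $H_{t}u\to Hu$ as $t\to0$.
\item[$(ii)$] Let $\mathcal{X}\subset D(H)$ be a subspace which is closed in the graph norm. If $u_{n}\in\mathcal{X}$, $u_{n}\to u$ in $L^{2}$ and $(Hu_{n})$ is bounded in $L^{2}$, then $u\in\mathcal{X}$ and $Hu_{n}\rightharpoonup Hu$.
\end{itemize}
\end{lem}

\begin{lem}\label{CZ}\cite[Chapters I and II]{St}
In every dimension $n\geq1$, the centered Hardy--Littlewood maximal operator $\mathcal{M}$ and the maximal Riesz transform
$$
\mathcal{R}g(x)=\sup_{0<r_{1}<r_{2}}\Big|\int_{r_{1}<|h|<r_{2}}\frac{h}{|h|^{n+1}}\,g(x+h)\,dh\Big|
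$$
are bounded in $L^{2}(\R^{n})$.
\end{lem}

We now prove the nonlocal version of $\|\nabla f\|_{4}^{2}\leq C\|f\|_{\infty}\|\Delta f\|_{2}$. The second differences in the proof play the role of the iterated gradient of Bakry and \'Emery \cite{BE}.

\begin{lem}\label{GN}
Let $\kappa\in L^{1}(\R^{N})$ be even and nonnegative, and set
$$
\Lambda f=-\int_{\R^{N}}d_{h}f\,\kappa(h)\,dh,\qquad Df=\Big(\int_{\R^{N}}|d_{h}f|^{2}\kappa(h)\,dh\Big)^{\frac12}.
$$
Then $\|Df\|_{4}^{2}\leq6\|f\|_{\infty}\|\Lambda f\|_{2}$ for all $f\in L^{2}\cap L^{\infty}$.
\end{lem}

\begin{proof}
Put $g=Df$, which belongs to $L^{2}\cap L^{\infty}$. The triangle inequality in $L^{2}(\kappa(k)dk)$ gives
$|d_{h}g|^{2}\leq\int|d_{h}d_{k}f|^{2}\kappa(k)\,dk$.
The symbol of $\Lambda$ is $\frac12\int|e^{\imath\xi\cdot h}-1|^{2}\kappa(h)\,dh$, so Plancherel's theorem yields
\begin{equation}\label{gamma2}
\|Dg\|_{2}^{2}\leq\iiint|d_{h}d_{k}f|^{2}\kappa(h)\kappa(k)\,dh\,dk\,dx=4\|\Lambda f\|_{2}^{2}.
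\end{equation}
We use the identity $2\la\Lambda f,v\ra=\iint d_{h}f\,\overline{d_{h}v}\,\kappa(h)\,dh\,dx$ with $v=g^{2}f$. Since
$$
d_{h}v(x)=g^{2}(x)\,d_{h}f(x)+f(x+h)\big(g(x)+g(x+h)\big)d_{h}g(x),
$$
we find
$$
\|g\|_{4}^{4}\leq2\|f\|_{\infty}\|\Lambda f\|_{2}\|g\|_{4}^{2}+\|f\|_{\infty}\iint\big(g(x)+g(x+h)\big)|d_{h}f||d_{h}g|\,\kappa(h)\,dh\,dx.
$$
The change of variables $(x,h)\mapsto(x+h,-h)$ shows that $g(x)$ and $g(x+h)$ contribute equally to the last integral. By the Cauchy--Schwarz inequality and \eqref{gamma2}, this integral is therefore at most $2\int g^{2}\,Dg\,dx\leq4\|g\|_{4}^{2}\|\Lambda f\|_{2}$. The assertion follows.
\end{proof}

For $\kappa=\kappa_{t}$ we have $\Lambda=L_{t}=t^{-1}(1-e^{-tL})$, and we write $D_{t}$ for $D$.

\section{Kato's inequality and nonnegative potentials}

Throughout this section $\Theta$ is an admissible phase and $0\leq U\in L^{2}_{loc}$. Let
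$$
Q_{\Theta}(u,v)=\frac12\iint_{\R^{2N}}\big(u(x)-\Theta(x,y)u(y)\big)\overline{\big(v(x)-\Theta(x,y)v(y)\big)}\,\nu(x-y)\,dx\,dy.
$$
In particular, $Q_{1}$ is the form of $L$. By Fatou's lemma, the form $Q_{\Theta}(u,v)+\int Uu\bar v\,dx$ is closed on
$$
\mathcal{D}=\Big\{u\in L^{2}: Q_{\Theta}(u,u)+\int U|u|^{2}\,dx<\infty\Big\}.
$$
For $\varphi\in\Cc$ and $v\in L^{2}$, exchanging $x$ and $y$ shows that $\la T^{\e}_{\Theta}\varphi,v\ra$ is the part of $Q_{\Theta}(\varphi,v)$ which comes from $|x-y|>\e$. Taking $v=\varphi$ and using admissibility, we get $\Cc\subset\mathcal{D}$. Moreover, $\la T^{\e}_{\Theta}\varphi,v\ra\to Q_{\Theta}(\varphi,v)$ for $v$ in the dense set $\mathcal{D}$. Hence the weak limit $T_{\Theta}\varphi$ exists, and the self-adjoint operator $H\geq0$ associated with the form satisfies
$$
\Cc\subset D(H),\qquad H\varphi=T_{\Theta}\varphi+U\varphi\quad\mbox{ for all }\varphi\in\Cc.
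$$
We denote by $\mathcal{X}$ the closure of $\Cc$ in the graph norm of $H$. Our goal is to show that $\mathcal{X}=D(H)$. We begin with the test function argument of \cite{Am}.

\begin{lem}\label{kato}
For all $\lambda,t>0$ and $f\in L^{2}$ we have
\begin{equation}\label{dom}
|(H+\lambda)^{-1}f|\leq(L+\lambda)^{-1}|f|\quad\mbox{ and }\quad|e^{-tH}f|\leq p_{t}*|f|.
\end{equation}
\end{lem}

\begin{proof}
Let $u=(H+\lambda)^{-1}f$, and write $\Theta$ for $\Theta(x,y)$. Since $||u(x)|-|u(y)||\leq|u(x)-\Theta u(y)|$, we have $|u|\in H^{s}(\R^{N})$. Take $0\leq\phi\in\Cc$ and $\delta>0$, and set $u_{\delta}=\sqrt{|u|^{2}+\delta^{2}}$ and $\omega=\phi F(u)$, where $F(z)=z/\sqrt{|z|^{2}+\delta^{2}}$. The function $F$ is bounded and Lipschitz, and
$$
\omega(x)-\Theta\omega(y)=\phi(x)\big(F(u(x))-F(\Theta u(y))\big)+(\phi(x)-\phi(y))F(\Theta u(y)).
$$
Thus $\omega\in\mathcal{D}$. Using first $|\Theta|=1$ and then the convexity of $r\mapsto\sqrt{r^{2}+\delta^{2}}$, we obtain
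\begin{align*}
\Re\Big[(u(x)-\Theta u(y))\overline{(\omega(x)-\Theta\omega(y))}\Big]
&\geq(|u(x)|-|u(y)|)\Big(\frac{|u(x)|}{u_{\delta}(x)}\phi(x)-\frac{|u(y)|}{u_{\delta}(y)}\phi(y)\Big)\\
&\geq(u_{\delta}(x)-u_{\delta}(y))(\phi(x)-\phi(y)).
\end{align*}
We test $(H+\lambda)u=f$ with $\omega$, take real parts and drop the nonnegative term containing $U$. As $|u_{\delta}(x)-u_{\delta}(y)|\leq||u(x)|-|u(y)||$, we can let $\delta\to0$ by dominated convergence. The result is Kato's inequality in the form
$$
Q_{1}(|u|,\phi)+\lambda\int|u|\phi\,dx\leq\int|f|\phi\,dx.
$$
By density it holds for all $0\leq\phi\in H^{s}(\R^{N})$. The choice $\phi=(L+\lambda)^{-1}g$, with $0\leq g\in L^{2}$ arbitrary, gives the first inequality in \eqref{dom}. The second one follows from $e^{-tH}f=\lim_{n}(1+tH/n)^{-n}f$.
\end{proof}

By \eqref{dom}, $e^{-tH}$ is bounded from $L^{1}$ to $L^{\infty}$. By the Dunford--Pettis theorem it has a measurable kernel, and by \eqref{dom} the modulus of this kernel is at most $p_{t}(x-y)$. Hence there is a measurable function $\theta_{t}$, with $|\theta_{t}|\leq1$, such that
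$$
H_{t}u(x)=\int_{\R^{N}}\big(u(x)-\theta_{t}(x,h)u(x+h)\big)\kappa_{t}(h)\,dh\quad\mbox{ for all }u\in L^{2}.
$$
In the rest of this section all constants are independent of $t$. From \eqref{levy} we see that
\begin{equation}\label{off}
\|H_{t}u\|_{L^{2}(B^{c}_{\rho+1})}+\|L_{t}u\|_{L^{2}(B^{c}_{\rho+1})}\leq C\|u\|_{2}\quad\mbox{ if $u=0$ outside $B_{\rho}$.}
\end{equation}
Define
$$
G_{t}u(x)=\Big(\int_{\R^{N}}|u(x)-\theta_{t}(x,h)u(x+h)|^{2}\kappa_{t}(h)\,dh\Big)^{\frac12}.
$$
For $z,w,\theta\in\C$ with $|\theta|\leq1$ we have $|z-\theta w|^{2}\leq2\Re(\bar z(z-\theta w))-(|z|^{2}-|w|^{2})$. Consequently,
\begin{equation}\label{square}
(G_{t}u)^{2}\leq2\Re(\bar uH_{t}u)-L_{t}(|u|^{2}).
\end{equation}
Furthermore, for $f\in L^{\infty}$ and $u\in L^{2}$, a direct computation and the Cauchy--Schwarz inequality give
\begin{equation}\label{product}
|H_{t}(fu)-fH_{t}u-uL_{t}f|=\Big|\int d_{h}f(x)\big(u(x)-\theta_{t}(x,h)u(x+h)\big)\kappa_{t}(h)\,dh\Big|\leq D_{t}f\;G_{t}u.
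\end{equation}
We use this formula twice, first with $f$ smooth and then with $u$ smooth.

\begin{lem}\label{cutoff}
If $u\in D(H)$ and $R\geq1$, then $\chi_{R}u\in D(H)$ and, with $C$ independent of $R$ and $u$,
$$
\|H(\chi_{R}u)-\chi_{R}Hu\|_{2}\leq C\big(\|u\|_{2}+\la Hu,u\ra^{\frac12}\big).
$$
\end{lem}

\begin{proof}
By \eqref{cut}, \eqref{levy} and the evenness of $\kappa_{t}$, we have $\|L_{t}\chi_{R}\|_{\infty}+\|D_{t}\chi_{R}\|_{\infty}\leq C$. Integrating \eqref{square} and using $\int L_{t}(|u|^{2})\,dx=0$, we get $\|G_{t}u\|_{2}^{2}\leq2\la Hu,u\ra$. It remains to apply \eqref{product} with $f=\chi_{R}$ and Lemma \ref{spectral}-$(i)$.
\end{proof}

The following regularity result is the central step of the paper.

\begin{prop}\label{regularity}
Let $f\in L^{\infty}$ have compact support. Then $f\in D(H)$ if and only if $f\in H^{2s}(\R^{N})$. In this case $f\in\mathcal{X}$, and the standard mollifications $f_{n}$ of $f$ satisfy $Hf_{n}\rightharpoonup Hf$ in $L^{2}$.
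\end{prop}

\begin{proof}
Suppose that $f=0$ outside $B_{\rho}$, and put $\varphi=\chi_{\rho+1}$. Since $\varphi\in D(H)$, it follows from \eqref{square} that
$$
\|G_{t}\varphi\|_{4}^{2}\leq2\|H\varphi\|_{2}+\|L(\varphi^{2})\|_{2}\leq C_{\rho}.
$$
We apply \eqref{product} with $u=\varphi$, noting that $f\varphi=f$. H\"older's inequality and Lemma \ref{GN} yield
$$
\|H_{t}f-\varphi L_{t}f\|_{2}\leq\|f\|_{\infty}\|H\varphi\|_{2}+\|D_{t}f\|_{4}\|G_{t}\varphi\|_{4}
\leq C_{\rho}\Big(\|f\|_{\infty}+\|f\|_{\infty}^{\frac12}\|L_{t}f\|_{2}^{\frac12}\Big).
$$
By \eqref{off}, $\|(1-\varphi)L_{t}f\|_{2}\leq C\|f\|_{2}\leq C_{\rho}\|f\|_{\infty}$. Young's inequality now gives $\|H_{t}f-L_{t}f\|_{2}\leq\frac12\|L_{t}f\|_{2}+C_{\rho}\|f\|_{\infty}$. All these quantities are finite, and therefore
\begin{equation}\label{compare}
\tfrac12\|L_{t}f\|_{2}-C_{\rho}\|f\|_{\infty}\leq\|H_{t}f\|_{2}\leq\tfrac32\|L_{t}f\|_{2}+C_{\rho}\|f\|_{\infty}\quad\mbox{ for all }t>0.
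\end{equation}
The equivalence follows from Lemma \ref{spectral}-$(i)$, applied to $H$ and to $L$.

Let $f\in H^{2s}(\R^{N})$. The functions $f_{n}\in\Cc$ are supported in a fixed ball, converge to $f$ in $L^{2}$, and satisfy $\|f_{n}\|_{\infty}\leq\|f\|_{\infty}$ and $\|Lf_{n}\|_{2}\leq\|Lf\|_{2}$. By \eqref{compare}, $(Hf_{n})$ is bounded in $L^{2}$. We conclude by Lemma \ref{spectral}-$(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
$(i)$ Let $f\in L^{2}\cap L^{\infty}$ and $u=(H+1)^{-1}f$. By \eqref{dom}, $u$ is bounded. Lemma \ref{cutoff} and Proposition \ref{regularity} show that $\chi_{R}u\in\mathcal{X}$ and that $H(\chi_{R}u)$ stays bounded in $L^{2}$ as $R\to\infty$. Hence $u\in\mathcal{X}$ by Lemma \ref{spectral}-$(ii)$. Thus the closed subspace $(H+1)\mathcal{X}$ contains $L^{2}\cap L^{\infty}$, and $\mathcal{X}=D(H)$. Finally, \eqref{dom} and $(V_2)$ give, as in \cite{AHS},
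\begin{equation}\label{relative}
\|W(H+\lambda)^{-1}\|\leq\|W(L+\lambda)^{-1}\|\leq b+C/\lambda<1\quad\mbox{ for $\lambda$ large.}
\end{equation}

$(ii)$ We take $U=0$. By mollification and Proposition \ref{regularity},
\begin{equation}\label{weak}
\la u,H\varphi\ra=\int f\bar\varphi\,dx\quad\mbox{ for every bounded $\varphi\in D(H)$ with compact support.}
\end{equation}
Fix $0\leq\phi\in\Cc(B_{\rho})$, and set $g=\phi\sign(u)$ and $w_{t}=t^{-1}\int_{0}^{t}e^{-\tau H}g\,d\tau$. Then $w_{t}\in D(H)$, $Hw_{t}=H_{t}g$, $\|w_{t}\|_{2}\leq\|\phi\|_{2}$, $\|w_{t}\|_{\infty}\leq\|\phi\|_{\infty}$, and $w_{t}\to g$ in $L^{2}$ as $t\to0$. Put $\zeta_{1}=1-\chi_{\rho+1}$ and $\zeta_{2}=1-\chi_{2\rho+3}$, so that $\zeta_{1}\zeta_{2}=\zeta_{2}$. We claim that
\begin{equation}\label{claim}
H(\zeta_{2}w_{t})\rightharpoonup0\quad\mbox{ in $L^{2}$ as }t\to0.
\end{equation}
By \eqref{off}, $\zeta_{1}Hw_{t}$ is bounded in $L^{2}$. For $v_{t}=\zeta_{1}w_{t}$, Lemma \ref{cutoff} gives
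$$
\la Hv_{t},v_{t}\ra=\la v_{t},\zeta_{1}Hw_{t}\ra-\la H(\zeta_{1}v_{t})-\zeta_{1}Hv_{t},w_{t}\ra\leq C\big(1+\la Hv_{t},v_{t}\ra^{\frac12}\big),
$$
so $\la Hv_{t},v_{t}\ra$ is bounded. Next we write
$$
H(\zeta_{2}w_{t})=\big(H(\zeta_{2}v_{t})-\zeta_{2}Hv_{t}\big)+\zeta_{2}Hw_{t}-\zeta_{2}H(\chi_{\rho+1}w_{t}).
$$
The first term is bounded in $L^{2}$ by Lemma \ref{cutoff}. The other two are bounded by \eqref{off}, which also holds with $H$ in place of $H_{t}$ for functions in $D(H)$. Since $\zeta_{2}w_{t}\to\zeta_{2}g=0$, Lemma \ref{spectral}-$(ii)$ implies \eqref{claim}.

Taking $\varphi=(1-\zeta_{2})w_{t}$ in \eqref{weak}, we deduce that $\la u,H_{t}g\ra\to\int f\bar g\,dx$. On the other hand, $\la u,g\ra=\int|u|\phi\,dx$ and $|e^{-tH}g|\leq p_{t}*\phi$, whence $\Re\la u,H_{t}g\ra\geq\int|u|L_{t}\phi\,dx$. Letting $t\to0$ we arrive at
$$
\int|u|\,L\phi\,dx\leq\Re\int\sign(\bar u)f\phi\,dx,
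$$
which is the desired inequality.
\end{proof}

\begin{remark}\label{mass}
This section never uses the homogeneity of $\nu$. It applies without change when $s=\frac12$ and $\nu$, $L$ are replaced by $n_{m}$, $\sqrt{m^{2}-\Delta}-m$. This gives Kato's inequality for positive mass.
\end{remark}

\section{Admissibility of the magnetic phases}

\begin{prop}\label{adm}
\begin{itemize}
\item[$(i)$] Let $s\in(0,1)$ and $A\in L^{4s}_{loc}$, with $\dive A\in H^{2s-2}_{loc}$ if $s>\frac12$. Then $\Theta^{(1)}_{A}$ is admissible.
\item[$(ii)$] Let $s=\frac12$ and $A\in L^{2}_{loc}$. Then $\Theta^{(2)}_{A}$ is admissible.
\end{itemize}
\end{prop}

\begin{proof}
Write $\Theta(x,x+h)=e^{-\imath\sigma(x,h)}$, where $\sigma=h\cdot A(x+\frac h2)$ in case $(i)$ and $\sigma=h\cdot\int_{0}^{1}A(x+\tau h)\,d\tau$ in case $(ii)$. For $\varphi\in\Cc$,
$$
T^{\e}_{\Theta}\varphi(x)=T^{\e}_{1}\varphi(x)+\int_{|h|>\e}(1-e^{-\imath\sigma})\varphi(x+h)\nu(h)\,dh.
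$$
We have $\|T^{\e}_{1}\varphi\|_{2}\leq\|L\varphi\|_{2}$, and the part $|h|\geq1$ of the integral is bounded in $L^{2}$. For $|h|<1$,
$$
|(1-e^{-\imath\sigma})\varphi(x+h)-\imath\varphi(x)\sin\sigma|\leq C\big(\min\{1,\sigma^{2}\}+|h|^{2}\big),
$$
and the left-hand side vanishes for $x$ outside a fixed ball. It is therefore enough to bound
$$
X(x)=\int_{|h|<1}\min\{1,\sigma^{2}\}\,\nu(h)\,dh\quad\mbox{ and }\quad Y_{\e}(x)=\int_{\e<|h|<1}\sin\sigma\;\nu(h)\,dh
$$
in $L^{2}_{loc}$, uniformly in $\e\in(0,1)$. These quantities depend only on the values of $A$ in $B_{1}(x)$. Multiplying $A$ by a cut-off function, which preserves the hypotheses, we may assume that $A$ has compact support.

$(i)$ Let $\varrho(x,h)=|h||A(x+\frac h2)|\geq|\sigma|$. For $0\leq\alpha<2s<\beta$ we set
$$
X_{\alpha,\beta}(x)=\int_{\R^{N}}\min\{\varrho^{\alpha},\varrho^{\beta}\}\,\nu(h)\,dh.
$$
We estimate this function by duality, using the midpoint $z=x+\frac h2$ as a variable. If $0\leq g\in L^{2}$, then $\int_{r<|h|<2r}g(z-\frac h2)\nu(h)\,dh\leq Cr^{-2s}\mathcal{M}g(z)$. Summing over $r=2^{k}/|A(z)|$, $k\in\mathbb{Z}$, at the points where $A(z)\neq0$, we obtain
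$$
\int X_{\alpha,\beta}\,g\,dx\leq C\sum_{k\in\mathbb{Z}}2^{-2sk}\min\{2^{k\alpha},2^{k\beta}\}\int|A|^{2s}\mathcal{M}g\,dz\leq C\big\||A|^{2s}\big\|_{2}\|g\|_{2}.
$$
Thus $X_{\alpha,\beta}\in L^{2}$, and in particular $X\leq X_{0,2}\in L^{2}$. To estimate $Y_{\e}$ we distinguish three cases.

If $s<\frac12$, then $|Y_{\e}|\leq X_{0,1}\in L^{2}$.

If $s=\frac12$, we use $|\sin\sigma-\sigma1_{\{\varrho<1\}}|\leq\min\{1,\varrho^{2}\}$. It shows that $|Y_{\e}-\tilde Y_{\e}|\leq X_{0,2}$, where $\tilde Y_{\e}=\int_{\e<|h|<1}\sigma1_{\{\varrho<1\}}\nu(h)\,dh$. In the variable $z$, the condition $\varrho<1$ is a radial truncation. Hence, for $g\in L^{2}$,
$$
\Big|\int\tilde Y_{\e}\,g\,dx\Big|=\Big|\int A(z)\cdot\int_{\e<|h|<\min\{1,1/|A(z)|\}}h\,g\big(z-\tfrac h2\big)\nu(h)\,dh\,dz\Big|\leq C\int|A|\,\mathcal{R}g\,dz,
$$
and $\|\tilde Y_{\e}\|_{2}\leq C\|A\|_{2}$ by Lemma \ref{CZ}.

If $s>\frac12$, we use $|\sin\sigma-\sigma|\leq2\min\{\varrho,\varrho^{2}\}$. It gives $|Y_{\e}-Z_{\e}A|\leq2X_{1,2}$, where
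$$
Z_{\e}A(x)=\int_{\e<|h|<1}h\cdot A\big(x+\tfrac h2\big)\,\nu(h)\,dh.
$$
Since $\nu$ is radial, the Fourier transform of $Z_{\e}A$ is $\mu_{\e}(\xi)\,\widehat{\dive A}(\xi)$, with
\begin{equation}\label{multiplier}
\mu_{\e}(\xi)=|\xi|^{-2}\int_{\e<|h|<1}(h\cdot\xi)\sin\big(\tfrac{h\cdot\xi}{2}\big)\nu(h)\,dh.
\end{equation}
As $1<2s<2$, we have $|\mu_{\e}(\xi)|\leq C\min\{1,|\xi|^{2s-2}\}$. Therefore $\|Z_{\e}A\|_{2}\leq C\|\dive A\|_{H^{2s-2}}$.

$(ii)$ We apply the method of rotations. For $s=\frac12$,
\begin{equation}\label{polar}
\int_{\e<|h|<1}F(h)\nu(h)\,dh=c_{N}\int_{\mathbb{S}^{N-1}}\int_{\e<|r|<1}F(r\omega)\,\frac{dr}{r^{2}}\,d\omega,
\end{equation}
and $\sigma(x,r\omega)=\int_{0}^{r}\omega\cdot A(x+\tau\omega)\,d\tau$. By Minkowski's inequality in $\omega$ and Fubini's theorem on the lines parallel to $\omega$, it suffices to prove the following one-dimensional statement. If $a\in L^{2}(\R,\R)$ and $\sigma(x,r)=\int_{x}^{x+r}a$, then the $L^{2}(\R)$ norms of
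$$
\int_{\R}\min\{1,\sigma^{2}\}\frac{dr}{r^{2}}\quad\mbox{ and }\quad\int_{\e<|r|<1}\sin\sigma\,\frac{dr}{r^{2}}
$$
are at most $C\|a\|_{2}$.

Let $\gamma=2\mathcal{M}a(x)$, so that $|\sigma|\leq\gamma|r|$. The first integral is at most $\int_{\R}\min\{1,\gamma^{2}r^{2}\}r^{-2}dr=4\gamma$. With an error of the same size, the second one equals $\int_{\e<|r|<\ell}\sigma r^{-2}dr$, where $\ell=\min\{1,1/\gamma\}$. If $\ell>\e$, an integration by parts turns this into $\int_{\e<|r|<\ell}a(x+r)r^{-1}dr$ plus four boundary terms, each bounded by $\gamma$. Hence both integrals are bounded by $C(\mathcal{M}a+\mathcal{R}a)(x)$, and Lemma \ref{CZ} completes the proof.
\end{proof}

\begin{remark}\label{sharp}
The hypotheses in Proposition \ref{adm}-$(i)$ are sharp in the following two senses.

(a) Let $N\geq4s$, $\gamma=\frac{N}{4s}\geq1$ and $A(x)=|x|^{-\gamma}e_{1}$, so that $A\in L^{q}_{loc}$ for all $q<4s$. If $|x|<1$ and $|h|<(|x|/2)^{\gamma}$, then $c|h_{1}||x|^{-\gamma}\leq|\sigma|\leq1$. For such $x$ the integrand of $\Re T^{\e}_{\Theta}\chi_{2}(x)$ is nonnegative, whence
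$$
\liminf_{\e\to0}\Re T^{\e}_{\Theta}\chi_{2}(x)\geq\int_{|h|<(|x|/2)^{\gamma}}(1-\cos\sigma)\nu(h)\,dh\geq c|x|^{-2s\gamma}=c|x|^{-\frac N2}.
$$
By Fatou's lemma, $\Theta^{(1)}_{A}$ is not admissible. For $s=\frac12$ this covers every $N\geq2$.

(b) Let $s>\frac12$ and $A\in L^{4s}_{loc}$, and suppose that $\Theta^{(1)}_{A}$ is admissible. The above proof shows that $Z_{\e}A$ is bounded in $L^{2}_{loc}$. Since $|h|^{2}\nu(h)$ is locally integrable, $Z_{\e}(\chi_{R}A)-\chi_{R}Z_{\e}A$ is bounded in $L^{2}$, and hence so is $Z_{\e}(\chi_{R}A)$. By \eqref{multiplier} and the normalization of $\nu$, $\lim_{\e\to0}\mu_{\e}(\xi)=s2^{2-2s}|\xi|^{2s-2}+O(|\xi|^{-1})$. As $\chi_{R}A\in L^{2}$, it follows that $\dive A\in H^{2s-2}_{loc}$.
\end{remark}

\section{Potentials unbounded from below}

We first reduce the problem to a commutator estimate. This is the classical cut-off argument for first order operators, in a form which allows the commutator to be unbounded. For an operator $T$ defined on $\Cc$, we write
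$$
\Gamma_{R}\varphi=T(\chi_{R}\varphi)-\chi_{R}T\varphi.
$$

\begin{prop}\label{criterion}
Let $T:\Cc\to L^{2}$ be symmetric and nonnegative, and assume $(V_1)$-$(V_2)$. Suppose that $T+V^{+}$ is essentially self-adjoint on $\Cc$, and that $W$ has relative bound less than $1$ with respect to its closure. Suppose also that there are numbers $M_{R}\geq1+\|V^{-}\|_{L^{\infty}(B_{2R})}$ such that, for large $R$,
\begin{equation}\label{comm}
|\la\Gamma_{R}\varphi,u\ra|\leq\eta_{R}(u)\Big(\|\varphi\|_{2}+M_{R}^{-\frac12}\la T\varphi,\varphi\ra^{\frac12}\Big)\quad\mbox{ for all }\varphi\in\Cc,\ u\in L^{2},
\end{equation}
where $\eta_{R}(u)\to0$ as $R\to\infty$ for each $u$. Then $S=T+V+W$ is essentially self-adjoint on $\Cc$.
\end{prop}

\begin{proof}
By the Kato--Rellich theorem, $T+V^{+}+W$ is essentially self-adjoint on $\Cc$, and $(1-c)(T+V^{+})+W$ is bounded from below for some small $c>0$. Hence, for $\lambda>0$ large, the closure $K$ of $T+V^{+}+W+\lambda$ is self-adjoint and
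$$
\|\varphi\|_{K}^{2}:=\|K^{\frac12}\varphi\|_{2}^{2}\geq c\la T\varphi,\varphi\ra+\|\varphi\|_{2}^{2}\quad\mbox{ for all }\varphi\in\Cc.
$$
In particular, $K(\Cc)$ is dense in $L^{2}$ and $\Cc$ is dense in $D(K^{\frac12})$.

Suppose that $S^{*}u=zu$ with $z=\pm\imath$ and $\|u\|_{2}=1$, and put $v=\chi_{R}u$. For $\varphi\in\Cc$ we have $\chi_{R}K\varphi=S(\chi_{R}\varphi)+(V^{-}+\lambda)\chi_{R}\varphi-\Gamma_{R}\varphi$. Therefore
\begin{equation}\label{identity}
\la K\varphi,v\ra=\bar z\la\varphi,v\ra+\la\varphi,(V^{-}+\lambda)v\ra-\la\Gamma_{R}\varphi,u\ra.
\end{equation}
By \eqref{comm}, the right-hand side is continuous with respect to $\|\varphi\|_{K}$. The Riesz representation theorem provides $w\in D(K^{\frac12})$ with $\la K\varphi,v\ra=\la K\varphi,w\ra$ for all $\varphi\in\Cc$. Since $K(\Cc)$ is dense, $v=w\in D(K^{\frac12})$. We may thus let $\varphi\to v$ in \eqref{identity}, in the norm $\|\cdot\|_{K}$, and we obtain
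$$
\Big|\|v\|_{K}^{2}-\int(V^{-}+\lambda)|v|^{2}\,dx-\bar z\|v\|_{2}^{2}\Big|\leq C\eta_{R}(u)\big(1+M_{R}^{-\frac12}\|v\|_{K}\big).
$$
The real part gives $\|v\|_{K}^{2}\leq CM_{R}$ for large $R$. The imaginary part then gives $\|\chi_{R}u\|_{2}^{2}\leq C\eta_{R}(u)\to0$, in contradiction with $\|u\|_{2}=1$. So both deficiency indices of $S$ vanish.
\end{proof}

\begin{lem}\label{commphase}
Let $\Theta$ be admissible, let $T=T_{\Theta}$, and assume $(V_1)$. Then \eqref{comm} holds, for suitable $M_{R}$, in each of the following cases:
\begin{itemize}
\item[$(a)$] $s<\frac12$;
\item[$(b)$] $s=\frac12$ and $V\geq-Ce^{a|x|}$, or $s>\frac12$ and $V\geq-C(1+|x|)^{\frac{2s}{2s-1}}$;
\item[$(c)$] $s=\frac12$, $\Theta=\Theta^{(1)}_{A}$, and $|A|\leq e^{a|x|}$ outside a ball;
\item[$(d)$] $s=\frac12$ and $\Theta=\Theta^{(2)}_{A}$ with $A\in L^{2}_{loc}$.
\end{itemize}
\end{lem}

\begin{proof}
For $0<r_{1}<r_{2}\leq\infty$ let
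$$
\Gamma_{R}^{r_{1},r_{2}}\varphi(x)=-\int_{r_{1}<|h|<r_{2}}d_{h}\chi_{R}(x)\,\Theta(x,x+h)\,\varphi(x+h)\,\nu(h)\,dh.
$$
Then $\Gamma_{R}\varphi$ is the weak limit of $\Gamma_{R}^{\e,1}\varphi+\Gamma_{R}^{1,\infty}\varphi$ as $\e\to0$. By \eqref{cut}, the norm of $\Gamma_{R}^{1,\infty}$ in $L^{2}$ tends to zero as $R\to\infty$. Moreover, $\Gamma_{R}^{\e,1}\varphi$ vanishes outside $\{R-1\leq|x|\leq2R+1\}$. Hence \eqref{comm} holds with $\eta_{R}(u)=C\|u\|_{L^{2}(B^{c}_{R-1})}+\|\Gamma_{R}^{1,\infty}\|\|u\|_{2}$, provided that
\begin{equation}\label{goal}
\limsup_{\e\to0}\|\Gamma_{R}^{\e,1}\varphi\|_{2}\leq C\Big(\|\varphi\|_{2}+M_{R}^{-\frac12}\la T\varphi,\varphi\ra^{\frac12}\Big)
\end{equation}
for large $R$, with $C$ independent of $R$ and $\varphi$. The choice of $M_{R}$ will matter only in case $(b)$. By \eqref{cut} and Young's convolution inequality, we always have
\begin{equation}\label{middle}
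\|\Gamma_{R}^{r,1}\varphi\|_{2}\leq\frac CR\int_{r}^{1}\tau^{-2s}\,d\tau\;\|\varphi\|_{2}\quad\mbox{ for }0<r<1.
\end{equation}

$(a)$ The integral in \eqref{middle} stays bounded as $r\to0$, so \eqref{goal} holds.

$(b)$ We write $\Theta\varphi(x+h)=\varphi(x)-(\varphi(x)-\Theta\varphi(x+h))$. In the first term the contribution of $h\cdot\nabla\chi_{R}$ vanishes by oddness. To the second term we apply the Cauchy--Schwarz inequality in $h$, recalling that $\la T\varphi,\varphi\ra=Q_{\Theta}(\varphi,\varphi)$. For $\e<r<1$ this gives
\begin{equation}\label{near}
\|\Gamma_{R}^{\e,r}\varphi\|_{2}\leq CR^{-2}\|\varphi\|_{2}+CR^{-1}r^{1-s}\la T\varphi,\varphi\ra^{\frac12}.
\end{equation}
With $C_{1}$ large, we can take $M_{R}=C_{1}e^{2aR}$ if $s=\frac12$ and $M_{R}=C_{1}R^{\frac{2s}{2s-1}}$ if $s>\frac12$. Let $r=M_{R}^{-\frac{1}{2s}}$. Then $r^{1-s}=r^{1-2s}M_{R}^{-\frac12}$, and in both cases $r^{1-2s}+\int_{r}^{1}\tau^{-2s}d\tau\leq CR$. Thus \eqref{middle} and \eqref{near} imply \eqref{goal}.

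$(c)$ Let $r=e^{-3aR}$. By \eqref{middle}, $\|\Gamma_{R}^{r,1}\varphi\|_{2}\leq C\|\varphi\|_{2}$. If $R$ is large, $R-1\leq|x|\leq2R+1$ and $|h|<r$, then $|A(x+\frac h2)|\leq1/r$, and so $|\Theta(x,x+h)-1|\leq|h|/r$. Using \eqref{cut} and $\int_{|h|<r}|h|^{2}\nu(h)\,dh=Cr$, we get
$$
\Big\|\Gamma_{R}^{\e,r}\varphi+\nabla\chi_{R}\cdot\int_{\e<|h|<r}h\,\varphi(\cdot+h)\nu(h)\,dh\Big\|_{2}\leq\frac CR\|\varphi\|_{2}.
$$
The integral is bounded pointwise by $C\mathcal{R}\varphi$, and \eqref{goal} follows from Lemma \ref{CZ}.

$(d)$ By \eqref{cut} and \eqref{polar}, up to an error of norm at most $CR^{-2}\|\varphi\|_{2}$, the function $\Gamma_{R}^{\e,1}\varphi$ equals
$$
-c_{N}\int_{\mathbb{S}^{N-1}}\omega\cdot\nabla\chi_{R}(x)\int_{\e<|r|<1}\Theta(x,x+r\omega)\varphi(x+r\omega)\,\frac{dr}{r}\,d\omega.
$$
Fix $\omega$ and let $\Phi(x)=\int_{-x\cdot\omega}^{0}\omega\cdot A(x+\tau\omega)\,d\tau$, which is defined on almost every line parallel to $\omega$. Then $\Theta(x,x+r\omega)=e^{\imath\Phi(x)}e^{-\imath\Phi(x+r\omega)}$. The inner operator is therefore unitarily equivalent to the Fourier multiplier $2\imath\int_{\e}^{1}\sin(r\,\omega\cdot\xi)\,r^{-1}dr$, which is bounded uniformly in $\e$ and $\omega$. Hence $\|\Gamma_{R}^{\e,1}\varphi\|_{2}\leq CR^{-1}\|\varphi\|_{2}$.
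\end{proof}

For the square root we recover the commutator from that of the square.

\begin{lem}\label{commroot}
Let $A\in L^{2}_{loc}$ and $T=H^{(3)}_{A,1}$. Then $\|\Gamma_{R}\varphi\|_{2}\leq CR^{-1}\|\varphi\|_{2}$ for all $\varphi\in\Cc$ and $R\geq1$.
\end{lem}

\begin{proof}
Let $\Pi=-\imath\nabla-A$. We recall from \cite{LS} that $D(T)=\{u\in L^{2}:\Pi u\in L^{2}\}$, that $\la Tu,Tv\ra=\la\Pi u,\Pi v\ra+\la u,v\ra$, and that $\Cc$ is dense in $D(T)$. For $u,v\in\Cc$, and then by density for $u,v\in D(T)$, an integration by parts gives
$$
E(u,v):=\la T(\chi_{R}u),Tv\ra-\la Tu,T(\chi_{R}v)\ra=-\la u\,\Delta\chi_{R}+2\imath\nabla\chi_{R}\cdot\Pi u,v\ra.
$$
Thus $|E(u,v)|\leq CR^{-1}\|Tu\|_{2}\|v\|_{2}$. Since $E(v,u)=-\overline{E(u,v)}$, we also have $|E(u,v)|\leq CR^{-1}\|u\|_{2}\|Tv\|_{2}$. We apply the three lines theorem to $z\mapsto E(T^{-z}u,T^{\bar z-1}v)$ on the strip $0\leq\Re z\leq1$, for $u$, $v$ of bounded spectral support. By density, we obtain
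$$
|E(u,v)|\leq CR^{-1}\|T^{\frac12}u\|_{2}\|T^{\frac12}v\|_{2}\quad\mbox{ for all }u,v\in D(T).
$$
Now let $\varphi,\psi\in\Cc$, $\varphi_{t}=e^{-tT}\varphi$ and $\psi_{t}=e^{-tT}\psi$. The function $t\mapsto\la\chi_{R}\varphi_{t},T\psi_{t}\ra-\la\chi_{R}T\varphi_{t},\psi_{t}\ra$ is continuous on $[0,\infty)$, equals $\la\Gamma_{R}\varphi,\psi\ra$ at $t=0$ and vanishes at infinity. Its derivative for $t>0$ is $-E(\varphi_{t},\psi_{t})$. Since $\int_{0}^{\infty}\|T^{\frac12}\varphi_{t}\|_{2}^{2}\,dt=\frac12\|\varphi\|_{2}^{2}$, and likewise for $\psi$, we conclude that
$$
|\la\Gamma_{R}\varphi,\psi\ra|\leq\int_{0}^{\infty}|E(\varphi_{t},\psi_{t})|\,dt\leq CR^{-1}\|\varphi\|_{2}\|\psi\|_{2},
$$
which proves the lemma.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{nm}, $0\leq n_{m}\leq n_{0}=\nu$ and $\|n_{0}-n_{m}\|_{1}=m$. Hence, for $j=1,2$, changing $m$ modifies \eqref{Hj} by a bounded symmetric operator. The same is true for $j=3$ by the spectral theorem. It is thus enough to treat one value of the mass for each $j$.

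Let $j=1,2$ and $m=0$. The phase $\Theta=\Theta^{(j)}_{A}$ is admissible by Proposition \ref{adm}, so $T=H^{(j)}_{A,0}=T_{\Theta}$ maps $\Cc$ into $L^{2}$. By Theorem \ref{thm3}-$(i)$ with $U=V^{+}$, the only hypothesis of Proposition \ref{criterion} left to check is \eqref{comm}. For $j=1$ it follows from Lemma \ref{commphase}-$(b)$ under the first alternative in \eqref{growth}, since $V^{-}$ is locally bounded, and from Lemma \ref{commphase}-$(c)$ under the second one. For $j=2$ it follows from Lemma \ref{commphase}-$(d)$.

Let $j=3$. Clearly $\Cc\subset D(H^{(3)}_{A,m})$. Theorems 1.2 and 1.3 in \cite{HIL} state that, for $A\in L^{2}_{loc}$, one has $|e^{-tH^{(3)}_{A,0}}f|\leq p_{t}*|f|$, and that $H^{(3)}_{A,0}+V^{+}$ is essentially self-adjoint on $\Cc$. By Trotter's product formula and the Laplace transform, the closure of $H^{(3)}_{A,0}+V^{+}$ satisfies \eqref{dom}. Then \eqref{relative} shows that $W$ has relative bound less than $1$ with respect to it. Both this bound and essential self-adjointness are preserved when we pass from $m=0$ to $m=1$. Finally, $T=H^{(3)}_{A,1}$ satisfies \eqref{comm} by Lemma \ref{commroot}, and Proposition \ref{criterion} applies.
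\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The phase $\Theta=\Theta^{(1)}_{A}$ is admissible by Proposition \ref{adm}-$(i)$, and $(-\Delta)^{s}_{A}=T_{\Theta}$ on $\Cc$. Estimate \eqref{comm} holds by Lemma \ref{commphase}-$(a)$ if $s<\frac12$, and by Lemma \ref{commphase}-$(b)$ if $s>\frac12$. The conclusion follows from Theorem \ref{thm3}-$(i)$ and Proposition \ref{criterion}.
\end{proof}

\begin{remark}
Condition \eqref{growth} is a restriction only when both $|A|$ and $V^{-}$ fail to be exponentially bounded at infinity. We do not know whether it can be dropped for the Weyl quantized Hamiltonian. The argument in Lemma \ref{commphase}-$(d)$ does not apply to this operator, because the midpoint phase cannot in general be gauged away along lines.
\end{remark}

\end{document}
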